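\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ht}{\widetilde H^s(\Omega)}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
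\newcommand{\bv}{\mathbf{v}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Os}{O_*}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title{Exponential convergence without boundary regularity:\\
the integral fractional Laplacian in polyhedra and fractal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the entire solution operator of the Dirichlet problem for $(-\Delta)^s$, $0<s\le1$, can be approximated to accuracy $\eps$ by a tensor train whose size is polynomial in $|\log\eps|$, and that this tensor train can be computed in a number of operations polynomial in $|\log\eps|$. The domain only has to admit Hardy's inequality and to show a bounded number of local patterns at each scale. This covers all Lipschitz polytopes in every dimension and fractals such as the Koch snowflake. For analytic right-hand sides we obtain root-exponential convergence in the energy norm, although on the snowflake every $hp$ finite element method converges at most algebraically. The proof localizes the operator by a mass term that dies out doubly exponentially at high frequencies.
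\end{abstract}

\tableofcontents

\section{Introduction}

For a bounded open set $\Omega\subset\R^d$ and $0<s\le1$ we study the problem
\begin{equation}\label{eq:pde}
(-\Delta)^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^d\setminus\Omega .
\end{equation}
For $s<1$ the operator is the integral fractional Laplacian, and $s=1$ gives the Poisson problem.

When $\Omega\subset\R^3$ is a polyhedron, $s<1$ and $f$ is analytic, Faustmann, Marcati, Melenk and Schwab \cite{FMMS3d} proved analytic bounds for all derivatives of $u$, weighted by the distances to vertices, edges and faces. The purpose of such bounds is exponential convergence, that is, a description of $u$ up to an error $\eps$ by a number of parameters polynomial in $|\log\eps|$. They depend on differentiation along faces and edges and on the analyticity of $f$.

We show that exponential convergence comes from a much weaker property, namely \emph{repetition}. Cut space into cubes of side $b^{-\ell}$, and call the picture of $\Omega$ near a cube its pattern. After a piecewise affine change of variables, a polytope has a bounded number of patterns on each level $\ell$. So does the Koch snowflake. For every such domain that admits Hardy's inequality, we approximate the \emph{whole solution operator} $L^2(\Omega)\to\Ht$ to accuracy $\eps$ with polylogarithmically many parameters and operations (Theorem~\ref{thm:main}). Behind this is an estimate that holds for every open set: the quantized tensor train (QTT) ranks of the inverse stiffness matrix are bounded by the squared number of patterns times a polylogarithmic factor (Theorem~\ref{thm:discrete}).

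The proof uses neither the Caffarelli--Silvestre extension nor derivatives of $u$. On each level we add to $|\xi|^{2s}$ a mass term that makes the symbol holomorphic in a strip. The Dirichlet inverse of the new operator decays exponentially on any set, so locally it sees only the pattern. The added term is so small at high frequencies that it acts locally through polynomials of low degree.

\subsection{Relation to previous work}

Weighted analytic regularity for \eqref{eq:pde} is known in polygons \cite{FMMS2d} and polyhedra \cite{FMMS3d}. It yields $hp$ finite element errors $\exp(-cN^{1/4})$ in polygons \cite{FMMShp} and root-exponential convergence in the cube \cite{BFMMS}, where a treatment of general polyhedra is announced. These results concern a single solution with analytic data in a piecewise flat domain. On fractals, the proved convergence rates we know of are algebraic; see \cite{CCGHM} for screens, and \cite{Banjai} for computations of the eigenvalues of the snowflake. Self-similarity was used in \cite{AST} to compute Dirichlet-to-Neumann maps of ramified domains.

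The QTT format is due to Oseledets \cite{Ose10} and Khoromskij \cite{Kho}. Exponential QTT convergence for elliptic problems was proved in polygons \cite{KS} and for point singularities in $\R^3$ \cite{MRS}, in both cases from weighted analytic regularity. Rank bounds for the inverse Laplacian on boxes are in \cite{KK}, and a QTT preconditioner is in \cite{BK}. The paper \cite{CRZ} connects QTT ranks with translation invariant hierarchical matrices and compresses inverses numerically.

That solutions have low-dimensional local approximation spaces, whatever the boundary, is the insight of Bebendorf and Hackbusch \cite{BH}; see also \cite{BL}, and \cite{KM} for the fractional Laplacian. The resulting hierarchical matrices have a size at least proportional to the number of grid points. We construct such spaces in a different way and use that they depend only on the pattern. Our splitting is a variant of Ewald's \cite{Ewald}, the decay estimate follows Combes and Thomas \cite{CT}, and the truncated iteration follows \cite{HKT}. To our knowledge, Theorem~\ref{thm:main} is the first proof of exponential convergence for \eqref{eq:pde} in a domain like the snowflake, and the first polylogarithmic bound for its solution operator in general polytopes. Both statements appear to be new also for $s=1$.

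\subsection{Impact on numerical methods}

The discretization is the lowest order Galerkin method on a uniform grid, stored in compressed form. No graded mesh and no knowledge of the singularities is needed. For analytic $f$ and $d=3$, the error with $N$ parameters is $\exp(-cN^{1/7}/\log N)$. This is close to the rate $\exp(-cN^{1/6})$ that \cite{FMMS3d} predicts for $hp$ methods in polyhedra, but it does not require a piecewise smooth boundary. On the snowflake no choice of mesh and polynomial degrees achieves more than an algebraic rate (Proposition~\ref{prop:lower}). Once the inverse has been computed, every load vector of low QTT rank can be processed at polylogarithmic cost. The exponent in our operation count is large, and we make no claim about the practical speed of the algorithm.

\subsection{Structure of this text}

Section~\ref{sec:setting} defines patterns and states the results. Section~\ref{sec:loc} localizes the operator, and Section~\ref{sec:rank} deduces the rank bounds. Section~\ref{sec:alg} contains the algorithm. In Section~\ref{sec:conv} we estimate the discretization error and prove the main theorem. Section~\ref{sec:concl} concludes. Appendix~\ref{sec:app} treats the examples and the lower bound.

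\subsection{Notation}

With the unitary Fourier transform, we put
\[
a(v,w)=\int_{\R^d}|\xi|^{2s}\,\hat v\,\overline{\hat w}\,d\xi,\qquad \|v\|_a^2=a(v,v).
\]
For $s<1$ and real $v,w$, this equals $\frac{C(d,s)}2\iint(v(x)-v(y))(w(x)-w(y))|x-y|^{-d-2s}\,dx\,dy$. The space $\Ht$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^d)$, and $\|\cdot\|_a$ is an equivalent norm on it. We write $\|\cdot\|$ for $L^2$ norms and operator norms, $|\cdot|$ for Euclidean norms, and $\|\cdot\|_F$ for the Frobenius norm. The Fourier multiplier with symbol $w$ is $\Op(w)$, and $r_\Omega(x)=\dist(x,\R^d\setminus\Omega)$.

In Sections~\ref{sec:loc}--\ref{sec:alg}, the constants $c,C>0$ depend only on $d$, $s$ and the numbers $b$, $\Lambda$ introduced below. Elsewhere they may also depend on the domain and its chart.

\section{Setting and Statement of the Main Result}\label{sec:setting}

For $f\in L^2(\Omega)$, the solution of \eqref{eq:pde} is the function $u\in\Ht$ with $a(u,v)=(f,v)$ for all $v\in\Ht$.

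\subsection{Patterns of $\Omega$}

Fix an integer $b\ge2$. A \emph{chart} is a homeomorphism $\Phi$ of $\R^d$ that is affine on each of finitely many polyhedral pieces. Let $\Lambda\ge1$ be a Lipschitz constant of $\Phi$ and $\Phi^{-1}$. We write $\Omega=\Phi(\hO)$ with an open set $\hO\subset(0,1)^d$, and we set
\[
K=\lceil8\sqrt d\,\Lambda^2\rceil,\qquad\cW=(-K-2,K+2)^d .
\]
A \emph{cell} of level $\ell\ge0$ is a cube $b^{-\ell}(k+[0,1)^d)$ with $k\in\{0,\dots,b^\ell-1\}^d$. We identify it with $k$ and put $x_{\ell,k}=\Phi(b^{-\ell}k)$.

\begin{definition}
The \emph{pattern} $\pi$ of the cell $k$ of level $\ell$ is the pair consisting of the set $(b^\ell\hO-k)\cap\cW$ and the map
\[
\Phi_\pi:\cW\to\R^d,\qquad y\mapsto b^\ell\bigl(\Phi(b^{-\ell}(k+y))-x_{\ell,k}\bigr).
\]
Let $P_\ell$ be the number of different patterns on level $\ell$. We call $\Omega$ \emph{of finite type} if $\sup_\ell P_\ell<\infty$ for some choice of $b$ and $\Phi$.
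\end{definition}

The children of $k$ are the cells $bk+e$ of level $\ell+1$, with digits $e\in\{0,\dots,b-1\}^d$. Since $(e+\cW)/b\subset\cW$, the pattern of a child is determined by $e$ and the pattern of its parent.

To control the discretization error we use Hardy's inequality
\begin{equation}\label{eq:hardy}
\|r_\Omega^{-s}v\|_{L^2(\Omega)}\le C\|v\|_a\qquad\text{for all }v\in\Ht .
\end{equation}
Every bounded Lipschitz polytope in $\R^d$ is of finite type and satisfies \eqref{eq:hardy} for all $0<s\le1$. The same holds for the Koch snowflake. See Appendix~\ref{sec:app}.

\subsection{Finite elements and tensor coordinates}\label{sec:fe}

Let $L\ge2$, $h=b^{-L}$ and $I=\{0,\dots,b^L-1\}^d$. For $i\in\Z^d$ let $\psi_i\circ\Phi$ be the multilinear hat function of the grid $h\Z^d$ at $hi$, and let $x_i=\Phi(hi)$. The active indices and the basis functions are
\[
D=\{i\in I: h(i+(-1,1)^d)\subset\hO\},\qquad
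\varphi_i=\Bigl(\int\psi_i\Bigr)^{-1/2}\psi_i\quad(i\in D).
\]
We put $\varphi_i=0$ for $i\notin D$. Then $T\bv=\sum_iv_i\varphi_i$ belongs to $\Ht$, and $(T^*f)_i=(f,\varphi_i)$. Norm equivalence on each grid cell gives
\begin{equation}\label{eq:riesz}
c|\bv|\le\|T\bv\|\le C|\bv|,\qquad\|\nabla T\bv\|\le Ch^{-1}|\bv|\qquad(\bv\in\C^D).
\end{equation}
Hence the stiffness matrix $\bA=(a(\varphi_j,\varphi_i))_{i,j\in D}$ satisfies $c\le\bA\le Ch^{-2s}$. With $\bG=\bA^{-1}$, the Galerkin solution is $u_h=T\bG T^*f$. Matrices indexed by a subset of $I$ are always extended by zero to $I\times I$. In particular $\mathbf 1_D$ denotes the identity of $\C^D$.

Write $i=\sum_{\ell=1}^Lb^{L-\ell}i_\ell$ with digits $i_\ell\in\{0,\dots,b-1\}^d$. A \emph{tensor train of rank at most $r$} is a vector or a matrix of the form
\[
v_i=V_1(i_1)\cdots V_L(i_L),\qquad X_{ij}=X_1(i_1,j_1)\cdots X_L(i_L,j_L),
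\]
where the factors are matrices with at most $r$ rows and columns. It has $O(Lr^2)$ parameters, and an entry is evaluated in $O(Lr^2)$ operations.

On level $\ell$, let $\Pi_k$ restrict a vector to the indices $b^{L-\ell}k+\{0,\dots,b^{L-\ell}-1\}^d$ and shift these to $\{0,\dots,b^{L-\ell}-1\}^d$. The \emph{blocks} of $\bv$ and $\bX$ on this level are $\Pi_k\bv$ and $\Pi_k\bX\Pi_{k'}^*$. They are the rows of the $\ell$-th unfolding matrix of the array. Let $e_r(\bX)$ be the maximum, over $\ell$, of the Frobenius distance from $\bX$ to the arrays whose blocks on level $\ell$ span a space of dimension at most $r$. The same definition applies to vectors. The function $e_r$ is $1$-Lipschitz and satisfies $e_{r+r'}(\bX+\bY)\le e_r(\bX)+e_{r'}(\bY)$. For real arrays it does not matter whether spans are real or complex.

We use the following facts from \cite[Thm.~2.2 and Secs.~3--4]{Ose11}. Rounding by successive singular value decompositions produces a tensor train $\cR_r\bX$ of rank at most $r$ with
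\begin{equation}\label{eq:round}
\|\bX-\cR_r\bX\|_F\le\sqrt L\,e_r(\bX).
\end{equation}
If $\bX$ is given as a tensor train of rank $R$, this costs $O(LR^3)$ operations. Sums and products of tensor trains are formed factor by factor. Their ranks add and multiply, respectively.

\medskip\noindent\textbf{Operation counts.}
We count exact real operations, including powers. A QR or singular value decomposition of size $n$ counts as $O(n^3)$ operations. The geometry is supplied as a table, and each look-up counts as one operation. For the patterns $\pi$ of levels $0,\dots,L$, the table lists the patterns of the children and the values of $\Phi_\pi$ on $b^{-1}\Z^d\cap\cW$. For the pattern of an index $i$ on level $L$, it states whether $i\in D$ and gives the element integrals
\begin{equation}\label{eq:elements}
a(\varphi_j,\varphi_i)\quad(|i-j|_\infty\le K),\qquad\int\varphi_i(x)(x-x_i)^\alpha\,dx .
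\end{equation}
For polytopes and the snowflake, all levels together have finitely many patterns. Up to powers of $h$, the first integrals in \eqref{eq:elements} are then finitely many constants, and the second are integrals of polynomials over finitely many fixed polytopes. An analytic $f$ is supplied through its Taylor coefficients at finitely many fixed points.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $0<s\le1$, and let $\Omega\subset\R^d$ be of finite type and satisfy \eqref{eq:hardy}. For $0<\eps<1/2$ put $p=2+|\log\eps|$. Then the following holds with some $L\le Cp$.
\begin{enumerate}
\item[(i)] There is a tensor train matrix $\bX$ of rank at most $C(p\log p)^{2d}$ such that the solution of \eqref{eq:pde} satisfies
\[
\|u-T\bX T^*f\|_{H^s(\R^d)}\le\eps\|f\|_{L^2(\Omega)}\qquad\text{for all }f\in L^2(\Omega).
\]
\item[(ii)] If $f$ is analytic in a neighborhood of $\overline\Omega$, there is a tensor train vector $\bu$ of rank at most $C(p\log p)^d$ with $\|u-T\bu\|_{H^s(\R^d)}\le\eps$. Consequently, with $N\ge2$ parameters one achieves
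\[
\|u-T\bu\|_{H^s(\R^d)}\le C\exp\bigl(-cN^{1/(2d+1)}/\log N\bigr).
\]
\item[(iii)] The matrix $\bX$, the vector $\bu$, and the first Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$ up to an error $\eps$, can be computed with at most $Cp^{12d+15}$ operations.
\end{enumerate}
The constants do not depend on $\eps$. Those concerning $\bu$ may depend on $f$.
\end{theorem}

The core of the proof is the next statement, which makes no assumption on the open set.

\begin{theorem}\label{thm:discrete}
Let $\hO\subset(0,1)^d$ be any open set and $P=\max_{\ell\le L}P_\ell$. Let $0<\eps<1/2$ and $p=L+|\log\eps|$. With $C$ depending only on $d,s,b,\Lambda$, the following holds.
\begin{enumerate}
\item[(i)] There is a tensor train $\bX$ of rank at most $CP^2(p\log p)^{2d}$ with $\|\bG-\bX\|_F\le\eps$.
\item[(ii)] If $\bff$ is a tensor train of rank at most $r_f$, there is a tensor train $\bu$ of rank at most $CP\bigl(r_f+(p\log p)^d\bigr)$ with $|\bG\bff-\bu|\le\eps|\bff|$.
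\item[(iii)] A matrix $\bX$ as in (i) can be computed with at most $CP^{12}p^{12d+15}$ operations.
\end{enumerate}
\end{theorem}

Piecewise polynomials cannot give Theorem~\ref{thm:main}(ii), however anisotropic the mesh.

\begin{proposition}\label{prop:lower}
Let $\Omega$ be the Koch snowflake and $f=1$. Let $v$ be a polynomial of degree $p_E$ on each of finitely many disjoint open convex sets $E$, and zero elsewhere. If $\sum_E(p_E+1)\le N$ with $N\ge1$, then
\[
\|u-v\|_{L^2(\R^2)}\ge cN^{-(1+2s)\log3/\log2}.
\]
\end{proposition}

\section{Localization of the fractional Laplacian}\label{sec:loc}

\subsection{Splitting of the symbol}

For $\zeta\in\C^d$ let
\[
E(\zeta)=\exp\bigl(1-\cosh\sqrt{\zeta\cdot\zeta}\bigr),\qquad F(\zeta)=\bigl(\zeta\cdot\zeta+E(\zeta)\bigr)^s .
\]
The function $E$ is entire because $\cosh$ is even. For real $\xi$ put $w(\xi)=F(\xi)-|\xi|^{2s}$.

\begin{lemma}\label{lem:symbol}
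On $\R^d$, $F(\xi)$ is comparable to $(1+|\xi|)^{2s}$. There is $\eta_0>0$ such that $F$ is holomorphic for $|\operatorname{Im}\zeta|<2\eta_0$ and
\begin{equation}\label{eq:strip}
|F(\xi+\mathrm i\theta)-F(\xi)|\le C|\theta|F(\xi)\qquad(\xi,\theta\in\R^d,\ |\theta|\le\eta_0).
\end{equation}
Moreover $0\le w\le1$, and
\begin{equation}\label{eq:moments}
\bigl\||\xi|^nw^{1/2}\bigr\|\le(C\log n)^n\qquad(n\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma(\zeta)=\zeta\cdot\zeta+E(\zeta)$. On $\R^d$ it is comparable to $1+|\xi|^2$. For $\zeta=\xi+\mathrm i\theta$ we have
\[
\bigl(\operatorname{Im}\sqrt{\zeta\cdot\zeta}\bigr)^2=\tfrac12\bigl(|\zeta\cdot\zeta|-\operatorname{Re}\zeta\cdot\zeta\bigr)\le|\theta|^2 .
\]
If $|\theta|\le1<\pi/2$, it follows that $\operatorname{Re}\cosh\sqrt{\zeta\cdot\zeta}\ge0$, so $|E(\zeta)|\le e$. For $|\theta|\le1/2$, Cauchy's estimate now gives
\[
|\sigma(\zeta)-\sigma(\xi)|\le C|\theta|(1+|\xi|)\le C|\theta|\sigma(\xi).
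\]
Thus $\sigma(\zeta)/\sigma(\xi)$ is close to $1$ for small $\theta$, which proves holomorphy and \eqref{eq:strip}.

Since $t\mapsto t^s$ is subadditive, $0\le w\le E^s\le1$. For $t\ge C\log n$ we have $\frac s4\cosh t\ge n\log t$. Hence $t^n\exp(-\frac s4\cosh t)\le(C\log n)^n$ for all $t\ge0$. The remaining factor $\exp(\frac s2-\frac s4\cosh|\xi|)$ of $E^{s/2}$ is square integrable, and \eqref{eq:moments} follows.
\end{proof}

Let $1\le m\le h^{-1}$. Set $F_m=m^{2s}F(\cdot/m)$ and $w_m=m^{2s}w(\cdot/m)$, and define
\[
\fb(v,v')=\int F_m\,\hat v\,\overline{\hat v'}\,d\xi,\qquad
\bB=(\fb(\varphi_j,\varphi_i))_{i,j\in D},\qquad U=\Op(w_m^{1/2})\,T .
\]
Then
\begin{equation}\label{eq:split}
\bA=\bB-U^*U,\qquad\|U\|\le Cm^s,\qquad cm^{2s}\le\bB\le Ch^{-2s}.
\end{equation}
The norm $\|\cdot\|_\fb$ of the form satisfies
\begin{equation}\label{eq:bnorm}
cm^s\|v\|\le\|v\|_\fb\le Cm^s\|v\|+C\|v\|^{1-s}\|\nabla v\|^s .
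\end{equation}

\subsection{Exponential decay on arbitrary sets}

For constants $0<c_0<C_0$, to be fixed in the next lemma, let
\[
\cN=\{z\in\C:|\arg z|\le\pi/8,\ c_0\le|z|\le C_0h^{-2s}\}.
\]
We call $z\in\C$ \emph{admissible} if $\dist(z,\cN)\ge c_0/8$. Note that $0$ is admissible, and that $\bar z$ is admissible if $z$ is.

\begin{lemma}\label{lem:decay}
There are $c_0,C_0,\eta>0$, with $\eta\le1$, such that $\cN$ contains the spectrum of $\bA$ and the following holds. Let $1\le m\le h^{-1}$, let $z$ be admissible, and let $\bB'$ be any principal submatrix of $\bB$. Then $\bS'=(\bB'-z)^{-1}$ exists, $\|\bS'\|\le C$, and
\[
|S'_{ij}|\le Ce^{-\eta m|x_i-x_j|},\qquad|B_{ij}|\le Ch^{-2s}e^{-\eta m|x_i-x_j|}.
\]
\end{lemma}

\begin{proof}
Let $\theta\in\R^d$ with $|\theta|\le\eta m$, where $\eta\le\eta_0$. For $v,v'\in C_c^\infty(\R^d)$, a shift of the contour gives
\[
\fb_\theta(v,v'):=\fb(e^{-\theta\cdot x}v,e^{\theta\cdot x}v')=\int F_m(\xi+\mathrm i\theta)\,\hat v\,\overline{\hat v'}\,d\xi .
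\]
By density this extends to compactly supported functions in $H^1$. By \eqref{eq:strip},
\begin{equation}\label{eq:btheta}
|\fb_\theta(v,v')-\fb(v,v')|\le C\eta\|v\|_\fb\|v'\|_\fb .
\end{equation}
Let $\bE=\operatorname{diag}(e^{\theta\cdot x_i})$, $\bv\in\C^D$ and $v=T\bv$. Then
\[
T\bE^{\mp1}\bv=e^{\mp\theta\cdot x}(v+\rho_\pm),\qquad\rho_\pm=\sum_iv_i\bigl(e^{\pm\theta\cdot(x-x_i)}-1\bigr)\varphi_i .
\]
The supports of the $\varphi_i$ have diameter $O(h)$ and bounded overlap, and $|\theta|h\le1$. Therefore $\|\rho_\pm\|\le C|\theta|h|\bv|$ and $\|\nabla\rho_\pm\|\le C|\theta||\bv|$. With \eqref{eq:bnorm}, \eqref{eq:riesz} and $mh\le1$ we get
\[
\|\rho_\pm\|_\fb\le C\eta m^s\bigl(mh+(mh)^{1-s}\bigr)|\bv|\le C\eta\|v\|_\fb .
\]
Since $\langle\bE\bB\bE^{-1}\bv,\bv\rangle=\fb_\theta(v+\rho_+,v+\rho_-)$, this and \eqref{eq:btheta} yield
\[
\bigl|\langle\bE\bB\bE^{-1}\bv,\bv\rangle-\langle\bB\bv,\bv\rangle\bigr|\le\tfrac14\langle\bB\bv,\bv\rangle,
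\]
once $\eta$ is fixed small enough. We have $\arcsin\frac14<\pi/8$. By \eqref{eq:split}, we can thus choose $c_0$ and $C_0$, independently of $m$ and $\theta$, so that $\cN$ contains the numerical range of $\bE\bB\bE^{-1}$ and the spectrum of $\bA$.

The numerical range of a principal submatrix is contained in that of the full matrix. Hence $\bB'-z$ is invertible and $\|\bE\bS'\bE^{-1}\|\le8/c_0$. Also $\|\bE\bB\bE^{-1}\|\le2C_0h^{-2s}$, as the norm is at most twice the numerical radius. Take $\theta=0$ to bound $\bS'$, and $\theta=\eta m(x_i-x_j)/|x_i-x_j|$ to bound the entries.
\end{proof}

\subsection{Local spaces}

Given $q\ge2$, we write $\Os$ for any operator of norm at most $Ch^{-C}e^{-q}$. Our matrices have at most $h^{-d}$ rows and columns, so for them it is immaterial whether this bound is understood entrywise, in operator norm, or in Frobenius norm.

Fix a level $\ell$ and an admissible $z$. Put
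\begin{equation}\label{eq:m}
H=b^{-\ell},\qquad m=\frac{\Lambda q}{\eta H},
\end{equation}
and assume $mh\le1$. Let $\bS=(\bB-z)^{-1}$. For a cell $k$ let
\[
D_k=\{i\in D:|hi-Hk|_\infty\le3H\},\qquad\bS_k=(\bB|_{D_k\times D_k}-z)^{-1}.
\]
For $i\in D_k$ the support of $\varphi_i$ lies in $\Phi(H(k+[-4,4]^d))$, and $[-4,4]^d\subset\cW$. So the pattern of $k$ determines the set $D_k-b^{L-\ell}k$ and the corresponding functions $\varphi_i(\cdot+x_{\ell,k})$. The form $\fb$ is translation invariant. Consequently, \emph{up to the shift of indices, $\bS_k$ depends only on the pattern of $k$}.

\begin{lemma}\label{lem:local}
For every cell $k$ of level $\ell$,
\begin{equation}\label{eq:local1}
\Pi_k\bS=\Pi_k\bS_k+\Os .
\end{equation}
Moreover, there is an orthogonal projection $\bQ$ of rank at most $CP(q\log q)^d$, the same for all cells of this level, such that
\begin{equation}\label{eq:local2}
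(1-\bQ)\,\Pi_k\bS U^*=\Os .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1} (Removal of the far field).
We have $\bS_k(\bB-z)=\mathbf 1_{D_k}+\bS_k\bB\mathbf 1_{D\setminus D_k}$. Multiplying by $\bS$ on the right and by $\Pi_k$ on the left gives
\[
\Pi_k\bS=\Pi_k\bS_k-\Pi_k\bS_k\bB\mathbf 1_{D\setminus D_k}\bS .
\]
If $hi$ lies in the cell $k$ and $j\in D\setminus D_k$, then $|x_i-x_j|\ge2H/\Lambda$. Lemma~\ref{lem:decay} and the triangle inequality give $|(\bS_k\bB)_{ij}|\le Ch^{-d-2s}e^{-2q}$. This proves \eqref{eq:local1}.

\textbf{Step 2} (Polynomial approximation).
Let $g\in L^2(\R^d)$ and $\tilde g=\Op(w_m^{1/2})g$, so that $U^*g=T^*\tilde g$. Let $t_k$ be the Taylor polynomial of $\tilde g$ at $x_{\ell,k}$ of degree less than $n$. The supports of the $\varphi_i$, $i\in D_k$, lie in the ball of radius $\rho=4\sqrt d\Lambda H$ around $x_{\ell,k}$. On this ball, Fourier inversion and \eqref{eq:moments} give
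\[
|\tilde g-t_k|\le\frac{\rho^n}{n!}\bigl\||\xi|^nw_m^{1/2}\bigr\|\,\|g\|
\le m^{s+d/2}\Bigl(\frac{C\rho m\log n}{n}\Bigr)^n\|g\| .
\]
Here $\rho m\le Cq$. With $n=\lceil C'q\log q\rceil$ and $C'$ large, the bracket is at most $1/e$ and $n\ge q$. Together with \eqref{eq:local1} we obtain
\[
\bigl|\Pi_k\bS U^*g-\Pi_k\bS_kT^*t_k\bigr|\le Ch^{-C}e^{-q}\|g\| .
\]

\textbf{Step 3} (Counting).
The vector $\Pi_k\bS_kT^*t_k$ lies in the space
\[
\cV_k=\bigl\{\Pi_k\bS_kT^*\,t(\cdot-x_{\ell,k}):t\text{ a polynomial of degree}<n\bigr\}.
\]
This space has dimension at most $n^d$ and depends only on the pattern of $k$. So $\sum_k\cV_k$ has dimension at most $Pn^d$. Take for $\bQ$ the orthogonal projection onto it.
\end{proof}

\section{Rank bounds for the solution operator}\label{sec:rank}

\subsection{The resolvent}

\begin{proposition}\label{prop:resolvent}
Let $z$ be admissible, $\bR=(\bA-z)^{-1}$ and $q\ge2$. Let $\bff$ be a tensor train of rank at most $r_f$. Then
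\begin{align*}
e_r(\bR)&\le Ch^{-C}e^{-q}&&\text{for }r\ge CP^2(q\log q)^{2d},\\
e_r(\bR\bff)&\le Ch^{-C}e^{-q}|\bff|&&\text{for }r\ge CP\bigl(r_f+(q\log q)^d\bigr).
\end{align*}
\end{proposition}

\begin{proof}
Fix a level $\ell$ and define $m$ by \eqref{eq:m}. If $mh>1$, then $b^{L-\ell}\le Cq$. A block of a vector then has at most $(Cq)^d$ entries, and a block of a matrix at most $(Cq)^{2d}$, so there is nothing to prove.

Let $mh\le1$. By \eqref{eq:split}, $\bR=\bS+\bS U^*U\bR=\bS+\bR U^*U\bS$. Inserting the second identity into the first gives
\begin{equation}\label{eq:parametrix}
\bR=\bS+\bS U^*\,(1+U\bR U^*)\,U\bS .
\end{equation}
As $\|\bR\|\le8/c_0$, all factors have norm at most $Ch^{-C}$.

By \eqref{eq:local1}, the block $(k,k')$ of $\bS$ is $\Pi_k\bS_k\Pi_{k'}^*+\Os$. The matrix $\Pi_k\bS_k\Pi_{k'}^*$ vanishes unless $|k-k'|_\infty\le3$, and it is determined by $k'-k$ and the pattern of $k$. Hence these matrices span a space $\mathcal L$ of dimension at most $7^dP$.

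Let $\bQ$ and $\bQ'$ be the projections of Lemma~\ref{lem:local} for $z$ and $\bar z$. Since $\bS^*=(\bB-\bar z)^{-1}$, taking adjoints in \eqref{eq:local2} gives $U\bS\Pi_{k'}^*(1-\bQ')=\Os$. So, up to $\Os$, each block of the second term in \eqref{eq:parametrix} has the form $\bQ\bY\bQ'$. Matrices of this form make up a space of dimension at most $CP^2(q\log q)^{2d}$. There are at most $h^{-2d}$ blocks, and the first estimate follows.

For the second one, write
\[
\Pi_k\bR\bff=\sum_{k'}(\Pi_k\bS_k\Pi_{k'}^*)\,\Pi_{k'}\bff+\bQ\,\Pi_k\bS U^*U\bR\bff+\Os\bff .
\]
The blocks $\Pi_{k'}\bff$ lie in a space of dimension at most $r_f$. The images of that space under $\mathcal L$ span a space of dimension at most $7^dPr_f$. The second term lies in the range of $\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}(i) and (ii)]
Apply Proposition~\ref{prop:resolvent} with $z=0$ and $q$ a large multiple of $p$, and then use \eqref{eq:round}.
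\end{proof}

\subsection{Polynomials of the stiffness matrix}

The algorithm passes through polynomials of $\bA$ of exponentially high degree. Their ranks are also small. Put
\[
\tau=\frac{h^{2s}}{2C_0},\qquad\Sigma=\{z\in\C:|\arg z|<\pi/4,\ 0<|z|<1/\tau\}.
\]

\begin{lemma}\label{lem:poly}
Let $g$ be a polynomial with $|g|\le1$ on $\partial\Sigma$, and let $q\ge L$. Then $e_r(g(\bA))\le Ch^{-C}e^{-q}$ for $r\ge CP^2q^2(q\log q)^{2d}$. The constants do not depend on $g$.
\end{lemma}

\begin{proof}
For $z\in\partial\Sigma$ we have $\dist(z,\cN)\ge\frac14\max(|z|,c_0)$. So $\partial\Sigma$ can be cut into $O(L)$ arcs, each contained in a disc $B(z_\nu,\rho_\nu)$ with $z_\nu\in\partial\Sigma$ and $\rho_\nu=\frac1{32}\max(|z_\nu|,c_0)$. All points of $B(z_\nu,4\rho_\nu)$ are admissible, so $(\bA-z)^{-1}$ is holomorphic and bounded by $C$ there.

Interpolate this function at $n=\lceil2q\rceil$ equidistant points $z_{\nu j}$ of the circle $|z-z_\nu|=2\rho_\nu$. On $B(z_\nu,\rho_\nu)$ the error is at most $C2^{-n}$, and the Lagrange polynomials
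\[
\frac1n\sum_{\kappa=0}^{n-1}\Bigl(\frac{z-z_\nu}{z_{\nu j}-z_\nu}\Bigr)^\kappa
\]
are bounded by $2/n$. Inserting the interpolants into Cauchy's formula on $\partial\Sigma$ gives
\[
g(\bA)=\sum_{\nu,j}c_{\nu j}(\bA-z_{\nu j})^{-1}+\Os,\qquad\sum_{\nu,j}|c_{\nu j}|\le Ch^{-2s}.
\]
The sum has $O(Lq)$ terms. Apply Proposition~\ref{prop:resolvent} to each of them.
\end{proof}

\section{Computation of the solution operator}\label{sec:alg}

\subsection{Assembly}\label{sec:assembly}

Suppose that we read the digits of $(i,j)$ one after another and update a state vector by a linear map depending on the current digits. Suppose also that a linear functional of the final state returns $X_{ij}$. This is a tensor train, whose rank is the largest dimension of the state spaces. For example, using patterns as states represents $\mathbf 1_D$ with rank at most $P$. The next construction is an $\mathcal H^2$-matrix expansion \cite{Hack} written in this form.

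\begin{lemma}\label{lem:assembly}
For $n\ge1$ there is a tensor train $\widetilde\bA$ of rank at most $R=CP^2n^{2d}$ with $\|\bA-\widetilde\bA\|_F\le Ch^{-C}2^{-n}$. It can be computed with $O(LR^4)$ operations.
\end{lemma}

\begin{proof}
Call two cells $k,k'$ of the same level \emph{near} if $|k-k'|_\infty\le K$, and \emph{far} otherwise. Parents of near cells are near.

Suppose that the cells $k\ni hi$ and $k'\ni hj$ are far for the first time on level $\ell$. If $s=1$, then $A_{ij}=0$. If $s<1$, then
\[
A_{ij}=-C(d,s)\iint\varphi_i(x)\varphi_j(y)\,|\omega+\omega'|^{-d-2s}\,dx\,dy,
\]
where $\omega=x_{\ell,k}-x_{\ell,k'}$ and $\omega'=(x-x_{\ell,k})-(y-x_{\ell,k'})$. On the supports, the choice of $K$ gives $|\omega'|\le2\sqrt d\Lambda b^{-\ell}\le|\omega|/4$. For complex $|t|\le2$, the polynomial $(\omega+t\omega')\cdot(\omega+t\omega')$ has modulus at least $(|\omega|-2|\omega'|)^2\ge|\omega|^2/4$. By Cauchy's estimate, replacing the kernel by its Taylor polynomial of degree $n$ in $\omega'$ changes $A_{ij}$ by at most $Ch^{-2s}2^{-n}$. Let $\widetilde\bA$ have these modified entries, and the exact entries for pairs that are near on level $L$.

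The state space on level $\ell$ is a direct sum. It has a one-dimensional summand for each triple $(\pi,\pi',k'-k)$ of two patterns and a near offset. For each pair $(\pi,\pi')$ it also has a copy of the polynomials of degree at most $n$ in the $2d$ variables $x-x_{\ell,k}$, $y-x_{\ell,k'}$. In every step the patterns are updated from the table, and there are three cases.
\begin{itemize}
\item If a near pair has near children, we update the offset.
\item If a near pair has far children, the new state is the Taylor polynomial above, or zero if $s=1$. It is known because $\Phi_\pi$, the offset and the digits determine $\omega$.
\item If the pair is already far, we re-expand the polynomial around the corners of the children. This is a linear map determined by $\pi$, $\pi'$ and the digits.
\end{itemize}
On level $L$ the entry is obtained from the integrals \eqref{eq:elements}. The state spaces have dimension at most $CP^2n^{2d}$. The Taylor coefficients come from arithmetic with truncated power series, and the re-expansions from the binomial formula. Each of the $O(LR^2)$ entries of the factors thus costs $O(R^2)$ operations.
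\end{proof}

\subsection{Truncated iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}(iii)]
\textbf{Step 1} (The exact iteration).
Let $\bY_0=\mathbf 1_D-\tau\bA$, $\bZ_0=\mathbf 1_D$, and
\begin{equation}\label{eq:iter}
\bY_{j+1}=\bY_j^2,\qquad\bZ_{j+1}=\tfrac12(\bZ_j+\bZ_j\bY_j).
\end{equation}
Then $\bY_j=\bY_0^{2^j}$ and $\bZ_j=2^{-j}\sum_{0\le\kappa<2^j}\bY_0^\kappa$. Both have norm at most $1$, and
\[
\|\bG-\tau2^J\bZ_J\|_F=\|\bG\bY_J\|_F\le Ch^{-d/2}\exp(-c_0\tau2^J).
\]
We choose $J\le Cp$, with $\tau2^J\le Cp$, so that the right-hand side is at most $\eps/(8\sqrt L)$.

On $\partial\Sigma$ we have $|1-\tau z|\le1$. Lemma~\ref{lem:poly} therefore applies to all $\bY_j$ and $\bZ_j$. Let $0<\delta<1/2$ and $q=C(L+|\log\delta|)$. For a suitable $r\le CP^2q^2(q\log q)^{2d}$ we obtain
\[
e_r(\bY_j)\le\delta,\qquad e_r(\bZ_j)\le\delta\qquad\text{for all }j .
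\]

\textbf{Step 2} (Rounding errors).
By Lemma~\ref{lem:assembly} we can start from $\widetilde\bZ_0=\mathbf 1_D$ and a tensor train $\widetilde\bY_0$ of rank at most $r$ with $\|\widetilde\bY_0-\bY_0\|_F\le\delta$. We run \eqref{eq:iter} and apply $\cR_r$ after each step. Let $\delta_j$ be the larger of $\|\widetilde\bY_j-\bY_j\|_F$ and $\|\widetilde\bZ_j-\bZ_j\|_F$.

If $\delta_j\le1$, the errors of the next step before rounding are at most $3\delta_j$. By \eqref{eq:round} and the Lipschitz property of $e_r$,
\[
\delta_{j+1}\le3\delta_j+\sqrt L\,(3\delta_j+\delta)\le7\sqrt L\max(\delta_j,\delta).
\]
Hence $\delta_J\le(7\sqrt L)^J\delta$, provided this number is at most $1$. A choice of $\delta$ with $|\log\delta|\le Cp\log p$ gives
\[
\|\bG-\tau2^J\widetilde\bZ_J\|_F\le\eps/(4\sqrt L).
\]
By Proposition~\ref{prop:resolvent}, $e_{r_0}(\bG)\le\eps/(4\sqrt L)$ for some $r_0\le CP^2(p\log p)^{2d}$. So $\bX=\cR_{r_0}(\tau2^J\widetilde\bZ_J)$ satisfies $\|\bG-\bX\|_F\le\eps$.

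\textbf{Step 3} (Cost).
Each of the $J$ steps rounds tensor trains of rank $O(r^2)$, at cost $O(Lr^6)$. The assembly is cheaper. As $r\le CP^2p^{2d+2}(\log p)^{4d+2}$, the total is at most $Cp^2r^6\le CP^{12}p^{12d+15}$.
\end{proof}

\section{Exponential convergence}\label{sec:conv}

\subsection{The discretization error}

Since $L$ enters the previous bounds polynomially, any algebraic rate in $h$ is sufficient. For $s=1$, the passage from Hardy's inequality to boundary decay in Step~1 below is classical; see \cite{Davies}.

\begin{lemma}\label{lem:galerkin}
Under \eqref{eq:hardy} there is $0<\gamma\le s$ such that $\|u-u_h\|_a\le Ch^\gamma\|f\|$ for all $f\in L^2(\Omega)$ and all $L$.
\end{lemma}

\begin{proof}
We may assume that $f$ is real with $\|f\|=1$, and that $h$ is small. Let $0<\delta<1$ and $\varrho=\max(r_\Omega,\delta)$. This function is $1$-Lipschitz.

\textbf{Step 1} (A weighted estimate).
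For $0<\beta\le s/4$ put $v=\varrho^{-\beta}u\in\Ht$ and $g=\varrho^{-s}v$. By \eqref{eq:hardy}, $\|g\|\le C\|v\|_a$. We claim that
\begin{equation}\label{eq:agmon}
a(v,v)\le a(u,\varrho^{-2\beta}u)+C\beta^2\|g\|^2 .
\end{equation}
For $s=1$ the difference of the two forms is $\|u\nabla\varrho^{-\beta}\|^2\le\beta^2\|g\|^2$. For $s<1$ it is
\[
\frac{C(d,s)}2\iint u(x)u(y)\frac{(\varrho(x)^{-\beta}-\varrho(y)^{-\beta})^2}{|x-y|^{d+2s}}\,dx\,dy
=\frac{C(d,s)}2\iint g(x)g(y)\,\mathsf k(x,y)\,dx\,dy,
\]
where
\[
\mathsf k(x,y)=4\sinh^2\Bigl(\frac{\beta t}2\Bigr)\frac{\varrho(x)^s\varrho(y)^s}{|x-y|^{d+2s}},\qquad t=\Bigl|\log\frac{\varrho(x)}{\varrho(y)}\Bigr| .
\]
We use $4\sinh^2(\beta t/2)\le\beta^2t^2e^{\beta t}\le C\beta^2e^{st/2}$. Let $\varrho_{\max}$ and $\varrho_{\min}$ be the larger and the smaller of $\varrho(x),\varrho(y)$.

If $|x-y|\le\varrho_{\max}/2$, the two values are comparable, $|x-y|\le\varrho(x)$ and $t\le C|x-y|/\varrho(x)$. So in this case $\mathsf k\le C\beta^2\varrho(x)^{2s-2}|x-y|^{2-d-2s}$. Otherwise $|x-y|>\varrho(x)/2$ and
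\[
\mathsf k\le C\beta^2\varrho_{\max}^{3s/2}\varrho_{\min}^{s/2}|x-y|^{-d-2s}\le C\beta^2\varrho(x)^{s/2}|x-y|^{-d-s/2}.
\]
Thus $\sup_x\int\mathsf k\,dy\le C\beta^2$. Since $\mathsf k$ is symmetric, Schur's test proves \eqref{eq:agmon}.

Now $a(u,\varrho^{-2\beta}u)=(f,\varrho^{s-\beta}g)\le C\|g\|$. Fixing $\beta$ small, we conclude that $\|v\|_a+\|g\|\le C$, uniformly in $\delta$.

\textbf{Step 2} (Cutting off the boundary layer).
Let $\chi=\min(1,(2-r_\Omega/\delta)_+)$ and $\omega=\chi\varrho^\beta$, so that $\chi u=\omega v$. The function $\omega$ is bounded by $C\delta^\beta$, has Lipschitz constant at most $C\delta^{\beta-1}$, and vanishes where $r_\Omega\ge2\delta$. For $s<1$ it follows that
\[
\int\frac{(\omega(x)-\omega(y))^2}{|x-y|^{d+2s}}\,dy\le C\delta^{2\beta}\varrho(x)^{-2s},
\]
and for $s=1$ that $|\nabla\omega|\le C\delta^\beta/\varrho$. In both cases
\[
\|\chi u\|_a\le C\delta^\beta(\|v\|_a+\|g\|)\le C\delta^\beta .
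\]
The function $u_1=(1-\chi)u$ vanishes where $r_\Omega\le\delta$.

\textbf{Step 3} (Smoothing and interpolation).
Let $u_2$ be the convolution of $u_1$ with a standard mollifier of radius $\delta/2$. It vanishes where $r_\Omega\le\delta/2$, and
\[
\|u_2\|_a\le\|u_1\|_a,\qquad\|u_2-u_1\|\le C\delta^s,\qquad\|u_2\|_{C^2}\le C\delta^{-2-d/2}.
\]
The identity $\|u-u_j\|_a^2=\|u\|_a^2-2(f,u_j)+\|u_j\|_a^2$ for $j=1,2$ gives
\[
\|u-u_2\|_a^2\le\|u-u_1\|_a^2+C\delta^s\le C\delta^{2\beta}.
\]
Take $\delta=h^{1/(d+6)}$. For small $h$, the interpolant $u_3=\sum_iu_2(x_i)\psi_i$ involves only indices in $D$. The function $u_2\circ\Phi$ is Lipschitz, and it is $C^2$ on every grid cell contained in one affine piece of $\Phi$. The other cells in $[0,1]^d$ have total volume $O(h)$. Hence
\[
\|u_2-u_3\|_{H^1}\le Ch^{1/2}\|u_2\|_{C^2}\le C\delta .
\]
C\'ea's lemma gives the claim with $\gamma=\beta/(d+6)$.
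\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $P$ is bounded independently of $L$. Choose $L\le Cp$ so that $h^\gamma$ is at most a sufficiently small multiple of $\eps$.

\textbf{Step 1} (The operator).
By \eqref{eq:riesz}, $\|T(\bG-\bX)T^*f\|_{H^s}\le Ch^{-s}\|\bG-\bX\|_F\|f\|$. We apply Theorem~\ref{thm:discrete}(i) and (iii) with tolerance $c\eps h^s$. Together with Lemma~\ref{lem:galerkin}, this proves (i) and the bound on the cost of $\bX$.

\textbf{Step 2} (Analytic data).
There is a level $\ell_0$, independent of $L$, with the following property. For each cell $k$ of level $\ell_0$ containing a point $hi$ with $i\in D$, the Taylor polynomial of $f$ at $x_{\ell_0,k}$ of degree $n$ has error at most $C2^{-n}$ in the ball of radius $\sqrt d\Lambda b^{-\ell_0}$ around this point. We may assume $L>\ell_0$.

Use these polynomials in place of $f$ in the entries of $T^*f$. We get a vector $\bff$ with $|\bff-T^*f|\le C2^{-n}$. As in Section~\ref{sec:assembly}, it is a tensor train of rank at most $Cn^d$: the state records the first $\ell_0$ digits, and afterwards a pattern and a polynomial.

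Take $n$ to be a large multiple of $p$. Proposition~\ref{prop:resolvent} gives $e_r(\bG\bff)\le c\eps h^s/\sqrt L$ for some $r\le C(p\log p)^d$, with $c$ as small as we wish. Let $\bX$ be computed with tolerance $c\eps h^s/\sqrt L$. By \eqref{eq:round} and Lemma~\ref{lem:galerkin}, $\bu=\cR_r(\bX\bff)$ satisfies $\|u-T\bu\|_{H^s}\le\eps$. Forming $\bu$ costs less than computing $\bX$. It has at most $Cp^{2d+1}(\log p)^{2d}$ parameters, which yields the rate in (ii).

\textbf{Step 3} (The first eigenvalue).
Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues, and $\mu_1\le\mu_2\le\cdots$ those of $\bA$. Let $\bM=T^*T$. If $\bv\in\R^D$ and $v=T\bv$, then $\sum_{i\in\Z^d}\psi_i=1$ gives
\[
0\le|\bv|^2-\|v\|^2=\frac12\sum_{i,j\in\Z^d}(v(x_i)-v(x_j))^2\int\psi_i\psi_j\le Ch^{2s}a(v,v).
\]
The last inequality follows from the equivalence of seminorms on the multilinear functions of one grid cell, and from the invariance of the $H^s$ seminorm, up to constants, under $\Phi$. Thus $\|\bG-\bG^{1/2}\bM\bG^{1/2}\|\le Ch^{2s}$. The matrix $\bG^{1/2}\bM\bG^{1/2}$ has the same nonzero eigenvalues as $T\bG T^*$. By Lemma~\ref{lem:galerkin} and the min-max principle,
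\[
|\lambda_j^{-1}-\mu_j^{-1}|\le Ch^\gamma\qquad(1\le j\le\#D).
\]
Let $\lambda_*$ be the smallest eigenvalue greater than $\lambda_1$. For small $h$, each $\mu_j$ is either within $Ch^\gamma$ of $\lambda_1$ or at least $(\lambda_1+\lambda_*)/2$, and $\mu_1$ is of the first kind.

Choose $J$ with $C_*L\le t:=\tau2^J\le2C_*L$. The quotient $\tr(\bA\bY_J)/\tr\bY_J$ is the mean of the $\mu_j$ with weights $(1-\tau\mu_j)^{2^J}$. The weight of $\mu_j$ is at most $e^{-t(\mu_j-\mu_1)}$ times that of $\mu_1$. There are at most $h^{-d}$ eigenvalues, all bounded by $Ch^{-2s}$. For large $C_*$ we therefore have
\[
\Bigl|\frac{\tr(\bA\bY_J)}{\tr\bY_J}-\lambda_1\Bigr|\le Ch^\gamma,\qquad\tr\bY_J\ge e^{-2t\mu_1}\ge h^{C}.
\]
So it suffices to know $\bA$ and $\bY_J$ up to an error $h^{C'}$, for a fixed large $C'$. Lemma~\ref{lem:assembly} and Section~\ref{sec:iteration} provide this within the stated cost. The traces are computed by summing each factor over its diagonal digits and multiplying the results.
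\end{proof}

\section{Conclusion}\label{sec:concl}

For the Dirichlet problem of $(-\Delta)^s$, $0<s\le1$, the size of the discrete solution operator is governed by the number of local patterns of the domain, and the smoothness of the boundary plays no role. If that number is bounded and Hardy's inequality holds, the continuous solution operator is approximated root-exponentially fast, in terms of both storage and work. This includes the polyhedra of \cite{FMMS3d}, polytopes of any dimension, and the snowflake, where $hp$ approximation cannot converge exponentially.

Our operation count assumes exact arithmetic and tabulated element integrals. We have not studied bit complexity or tried to lower its exponent. Curved boundaries and nonlinearly self-similar sets, such as Julia sets, are in general not of finite type. Their patterns vary in families, and it is natural to ask whether the number of patterns can be replaced by a suitable approximation dimension of these families.

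\appendix
\section{Polytopes and the snowflake}\label{sec:app}

Suppose that
\begin{equation}\label{eq:density}
|B(y,\rho)\setminus\Omega|\ge c\rho^d\qquad(y\in\partial\Omega,\ 0<\rho\le\operatorname{diam}\Omega).
\end{equation}
Then \eqref{eq:hardy} holds. For $s<1$ this follows from
\[
a(v,v)\ge C(d,s)\int_\Omega|v(x)|^2\int_{\R^d\setminus\Omega}|x-y|^{-d-2s}\,dy\,dx,
\]
because the inner integral is at least $c\,r_\Omega(x)^{-2s}$. For $s=1$ it is the theorem that Hardy's inequality holds when the complement is uniformly fat \cite{Lewis}, a property implied by \eqref{eq:density}.

\begin{lemma}
A bounded Lipschitz polytope satisfies \eqref{eq:density} and is of finite type for every base $b$.
\end{lemma}

\begin{proof}
The exterior cone condition gives \eqref{eq:density}. After a similarity, which we include in the chart, we may assume $\overline\Omega\subset(0,1)^d$. Choose a locally finite triangulation of $\R^d$ in which $\overline\Omega$ is a union of simplices. Move the vertices of the simplices that meet $[-2,3]^d$ to nearby rational points, and let $\Psi$ be the resulting piecewise affine map. If the displacements are small, $\Psi-\mathrm{id}$ has Lipschitz constant at most $1/2$ and $\hO=\Psi(\Omega)\subset(0,1)^d$. Take $\Phi=\Psi^{-1}$.

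Consider the simplices of the new triangulation that meet $[-1,2]^d$. Their facets lie in finitely many hyperplanes $\{\nu\cdot x=\kappa\}$ with $\nu\in\Z^d$ and $\kappa\in\Z$. For large $\ell$, all windows $b^{-\ell}(k+\cW)$ lie in $[-1,2]^d$. In the coordinate $y\in\cW$, each hyperplane becomes $\{\nu\cdot y=b^\ell\kappa-\nu\cdot k\}$. Either it misses $\cW$, and we record on which side $\cW$ lies, or the integer $b^\ell\kappa-\nu\cdot k$ takes one of boundedly many values, and we record that value.

There are finitely many possible records, independently of $\ell$. A record determines which simplices contain each point of the window. It therefore determines the trace of $\hO$ and the derivative of $\Phi_\pi$. Since $\Phi_\pi(0)=0$, it determines the pattern.
\end{proof}

We recall the construction of the snowflake. Let $\Omega_0$ be the open equilateral triangle below the segment $[0,1]\times\{0\}$. The polygon $\Omega_{n+1}$ arises from $\Omega_n$ by erecting an outward equilateral triangle on the middle third of each edge, and $\Omega=\bigcup_n\Omega_n$.

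Let $\Delta$ be the closed triangle with vertices $(0,0)$, $(1,0)$, $(1/2,\sqrt3/6)$. On the outer side of each edge of $\Omega_n$ place a similar copy of $\Delta$, called a cap. The caps have disjoint interiors and cover $\overline\Omega\setminus\Omega_n$. Inside each cap, $\Omega$ is the corresponding copy of $\Omega\cap\Delta$. The cap $\Delta$ consists of four caps of the next generation and three equilateral triangles. The triangle $\Delta_+$ with base $[1/3,2/3]\times\{0\}$ has its interior in $\Omega$. The triangle $\Delta_-$ with vertices $(1/3,0)$, $(1/3,\sqrt3/9)$, $(1/6,\sqrt3/18)$ has its interior outside $\Omega$.

\begin{lemma}
The snowflake satisfies \eqref{eq:density} and is of finite type with $b=3$.
\end{lemma}

\begin{proof}
Each boundary point lies in a cap of every generation, and each cap contains a copy of $\Delta_-$. This gives \eqref{eq:density}.

Choose an affine $\Phi$ and an integer $j$ such that $\Phi^{-1}(\Omega)\subset(0,1)^2$ and $\Phi(3^{-j}\Z^2)$ is the triangular lattice generated by the vertices of $\Omega_0$. For $\ell\ge j$, the polygon $\Omega_{\ell-j}$ is made of triangles of the lattice $\Phi(3^{-\ell}\Z^2)$. The set $\Omega$ arises from it by attaching a fixed shape, scaled by $3^{j-\ell}$, to each edge. So the pattern of a cell is determined by which of a bounded number of nearby lattice triangles belong to $\Omega_{\ell-j}$.
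\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The solution for $f=1$ in a ball $B(y,\rho)$ is a positive multiple of $(\rho^2-|x-y|^2)_+^s$, with a factor independent of $\rho$; see \cite{Getoor} for $s<1$. The maximum principle therefore gives $u\ge c\,r_\Omega^{2s}$ in $\Omega$.

The line $x_2=\sqrt3/18$ meets the interiors of both $\Delta_-$ and $\Delta_+$. Fix congruent, closed, axis-parallel squares $S_\pm$ in these interiors, centered on this line. Choose $n$ with $N<2^n\le2N$. The polygon $\Omega_n$ has $2^n$ edges on $[0,1]\times\{0\}$, and their caps are horizontal translates of $3^{-n}\Delta$. So a horizontal strip of height $c3^{-n}$ contains $2^n$ copies of $S_-$ and $2^n$ copies of $S_+$, in alternating order. On the former $u=0$. On the latter $u\ge2t$, where $t=c3^{-2sn}$.

On any horizontal line, the set $\{v>t\}$ has at most $\sum_E(p_E+1)\le N$ components. Suppose that a line in the strip had a point with $|u-v|<t$ in each of the squares. Then $v<t$ and $v>t$ would alternate at these points, giving at least $2^n>N$ components. Hence on each such line, $|u-v|\ge t$ holds across one whole square. Integrating over the strip yields
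\[
\|u-v\|^2_{L^2(\R^2)}\ge c\,3^{-2n}t^2\ge cN^{-2(1+2s)\log3/\log2}.\qedhere
\]
\end{proof}

\end{document}
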